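\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\title{Vanishing integrals of Macdonald polynomials over spherical subgroups}
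\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 14M27, 22E50}
\keywords{Macdonald polynomials, vanishing integrals, spherical varieties, Hecke algebras}

\begin{document}

\begin{abstract}
The average of an irreducible character of a reductive group $G$ over a spherical subgroup $H$ is $0$ or $1$. Rains and Vazirani found that, for certain classical symmetric pairs, the vanishing persists when characters are replaced by Macdonald polynomials. In the first part of this paper we prove that it persists, in all types, for every connected reductive spherical subgroup whose generic stabilizer on the flag variety is connected. In the second part we show that the nonzero integrals factor, and we evaluate them at the Hall--Littlewood level. Under a lattice condition on the pair we evaluate them for all $q$: the answer is obtained from the $p$-adic zeta integral of $H\backslash G$ by replacing each Euler factor with a ratio of $q$-symbols. As an application, we obtain a $(q,t)$-analogue of the unramified Ichino--Ikeda formula.
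\end{abstract}

\maketitle

\section{Introduction}

In \cite{M1}, Macdonald attached to each root system a family of orthogonal Laurent polynomials $P_\lambda(x;q,t)$. At $t=q$ they are the irreducible characters of a reductive group $G$. At $q=0$ they are the Hall--Littlewood polynomials, which are the spherical functions of the $p$-adic group dual to $G$. One therefore hopes that a theorem about characters has a $(q,t)$-deformation, and that $p$-adic harmonic analysis explains the shape of that deformation.

The vanishing integrals of Rains and Vazirani \cite{RV} are theorems of this kind. For example, the integral of $P_\lambda(z_1^{\pm1},\dots,z_n^{\pm1};q,t)$ against the Macdonald density of $Sp_{2n}$ is zero unless the corresponding Schur function contains the trivial character of $Sp_{2n}$, and otherwise it is an explicit product. Venkateswaran proved such identities directly at $q=0$ in \cite{V2}, constructed the $q=0$ Koornwinder polynomials in \cite{V1} in order to reach the type $BC$ cases, and gave a $p$-adic interpretation of some of the identities in \cite{V3}. These works treat classical symmetric pairs, one family at a time. The underlying fact about characters holds for every spherical subgroup, and the $p$-adic side has been developed in that generality by Sakellaridis \cite{S1,S2}; see also \cite{SW,BZSV}.

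In this paper we deform the general statement. Let $H\subset G$ be a connected reductive spherical subgroup whose generic stabilizer on $G/B$ is connected. Let $\Delta_H$ be its Macdonald density, and put
\[
I_\lambda=\CT\big[P_\lambda|_{T_H}\,\Delta_H\big]\big/\CT[\Delta_H].
\]
We prove that $I_\lambda\ne0$ if and only if the irreducible representation $V_\lambda$ has an $H$-fixed vector (Theorem \ref{vanishing}). We then show that the nonzero values factor, and that they are controlled by a function $\Psi(\xi)$, the normalized $p$-adic zeta integral of $H\backslash G$ at $t=1/p$ (Theorem \ref{evaluation}). For pairs that we call saturated, the rule is as follows. If $\Psi$ is a constant times $\prod_j(1-t^{a_j}\xi^{\theta_j})^{-e_j}$ with the $\theta_j$ primitive, then the nonzero values are
\begin{equation}\label{rule}
I_\lambda=\prod_j\left(\frac{(t^{a_j};q)_{\la\lambda,\theta_j\ra}}{(qt^{a_j-1};q)_{\la\lambda,\theta_j\ra}}\right)^{e_j}.
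\end{equation}
This one formula contains Macdonald's norm formula and the symplectic integral of \cite{RV}. It also applies to many subgroups that are not symmetric (Corollary \ref{tempered}).

We should say what is not proved. For pairs that are not saturated, we obtain the vanishing, the factorization and the value at $q=0$, but we do not identify every factor for general $q$. We use one parameter $t$ throughout, so the Koornwinder identities of \cite{RV} with free parameters are not covered. The connectedness hypothesis cannot simply be dropped: for $SO_3\subset SL_3$ and the adjoint weight, $I_\lambda$ is nonzero. (The orthogonal integrals of \cite{RV} use a different density.)

As in \cite{RV}, the proof goes through an affine Hecke algebra. We show that the integrals define a pairing between Laurent polynomials and the Iwahori-invariant functions on the loop space of $H\backslash G$, to which the unfolding argument of \cite{S1} can be applied. The pairing is built from logarithmic differential forms. That such forms realize the Demazure--Lusztig operators is due to Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}, and the version with a fractional twist is due to Koncki and Weber \cite{KW}. Forms on loop spaces were related to Macdonald theory in \cite{FGT,BFS}. To evaluate the integrals we move the twist across walls, as Okounkov and Smirnov do for stable envelopes \cite{OS}. The factor at a wall turns out not to depend on $q$, so it can be read off from the classical case $t=q$.

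The paper has two parts, the first on vanishing and the second on evaluation. Each begins with a section of background and notation, followed by a section containing the theorems and their proofs. The second part ends with applications.

\section{Vanishing of the integrals}

\subsection{Background and Notation}

Let $G$ be a connected complex reductive group with Borel subgroup $B=TN$, opposite unipotent subgroup $N^-$ and Weyl group $W$. Let $X^*$ and $X_*$ be the character and cocharacter lattices of $T$. For a positive root $\alpha$, put $h(\alpha)=\la\rho,\alpha^\vee\ra$. We write $(a;q)_m=\prod_{0\le j<m}(1-aq^j)$, and $\CT$ for the constant term in $x$. The polynomials $P_\lambda$ are monic, triangular, and orthogonal for
\[
\Delta_G=\prod_{\alpha}\frac{(x^\alpha;q)_\infty}{(tx^\alpha;q)_\infty},
\]
where the product is over all roots. Our reference for them is \cite[Ch.~5]{M2}. Their coefficients, and all normalized constant terms below, are rational functions whose denominators are products of factors $1-q^at^b$ with $a,b\ge0$. At $t=q$ we have $I_\lambda=\dim V_\lambda^H$.

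Throughout, $H\subset G$ is connected and reductive, with maximal torus and Borel subgroup $T_H\subset B_H$. We assume that
\begin{equation}\label{hyp}
Hg_0B\text{ is open in }G,\qquad\text{and}\qquad S=B\cap g_0^{-1}Hg_0\text{ is connected.}
\end{equation}
We choose $g_0$ so that $T_S=S\cap T$ is a maximal torus of $S$, and put $\cU=Hg_0B/B$.

Let $\Lambda$ be the lattice of characters of $T$ that are trivial on $T_S$. Then $\Lambda=\Lambda_\Q\cap X^*$, and $X_*$ surjects onto $\Lambda^\vee=\mathrm{Hom}(\Lambda,\Z)$. For $\lambda\in\Lambda$, define a rational function on $G$ by $f_\lambda(hg_0b)=\lambda(b)$. The complement of $Hg_0B$ is a divisor. Each of its components $D$ defines $v_D\in\Lambda^\vee$ by $\la\lambda,v_D\ra=\mathrm{ord}_Df_\lambda$. Let $\cC$ be the cone spanned by the $v_D$, and let $\Lambda^+$ be the set of $\lambda\in\Lambda$ that are nonnegative on $\cC$. Then $V_\lambda^H$ has dimension $1$ for $\lambda\in\Lambda^+$ and is zero for all other dominant $\lambda$.

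Since $H\backslash G$ is affine, $\Lambda^+$ generates $\Lambda$, the $v_D$ are nonzero, and $\cC$ is strictly convex. The restrictions of the positive coroots to $\Lambda$ lie in $\cC$. We call $\sigma\in\Lambda_\Q$ \emph{interior} if it is positive on $\cC\setminus0$, and we fix an interior $\eta\in\Lambda$. The function $f_\eta$ is regular, and its zero set is the complement of $Hg_0B$.

Put $F=\C((z))$ and $\cO=\C[[z]]$. Let $\I\subset G(\cO)$ and $\I_H\subset H(\cO)$ be the preimages of $B$ and $B_H$, and let $\Fl=G(F)/\I$. The group $\Gm$ acts on all of these by rotating $z$. For an affine root $a=\alpha+m\delta$ put $e^a=x^\alpha q^m$. The extended affine Weyl group acts on monomials, with $z^\mu(x^\kappa)=q^{\la\kappa,\mu\ra}x^\kappa$. Let $\cL_\kappa$ be the line bundle on $\Fl$ whose sections satisfy $f(gi)=\kappa(i(0))f(g)$ for $i\in\I$. We normalize characters so that its fibre at $w\I$ has character $w(x^\kappa)$. The coordinate on the root subgroup of $a$ then has character $e^a$.

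\begin{definition}
Let $\sigma\in X^*_\Q$, and choose $n$ with $n\sigma\in X^*$. A \emph{$\sigma$-variety} is a smooth quasi-projective $\I_H\rtimes\Gm$-variety $A$, with an equivariant map $\pi:A\to\Fl$, an equivariant line bundle $\cM$, and an equivariant isomorphism $\cM^n\cong\pi^*\cL_{n\sigma}$. Here $\I_H$ acts through a finite-dimensional quotient, and $\Gm$ may be replaced by a finite cover.

Choose a smooth equivariant compactification $\bar A\to\Fl$ with simple normal crossing boundary $D=\bigcup D_k$. Let $\bar\cM$ be the extension of $\cM$ such that $\bar\cM^n=\cL_{n\sigma}(-\sum r_kD_k)$ with $0\le r_k<n$. For $\kappa\in\sigma+X^*$, define the $T_H\times\Gm$-character
\begin{equation}\label{ch}
\ch(A,x^\kappa)=t^{-\dim A}\sum_p(-t)^p\,\chi\big(\bar A,\Omega^p(\log D)\otimes\bar\cM\otimes\cL_{\kappa-\sigma}\big).
\end{equation}
Extend this linearly in the second argument, and put
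\[
\la A,f\ra=\frac{\CT[\ch(A,f)\Delta_H^+]}{\CT[\Delta_H^+]},\qquad \Delta_H^+=\prod_{a>0}\frac{1-e^a}{1-te^a},
\]
where $a$ runs over the positive real affine roots of $H$.
\end{definition}

Replacing $(\sigma,\cM)$ by $(\sigma+\kappa,\cM\otimes\cL_\kappa)$ with $\kappa\in X^*$ changes nothing, and we identify the two. The pairing $\la A,f\ra$ is rational in $q^{1/n}$ and $t$; unless we say otherwise, we expand it in powers of $t$.

Let $\I^+$ be the pro-unipotent radical of $\I$, and pull the $T$-torsor $G(F)/\I^+\to\Fl$ back to $A$. There $\cL_{n\sigma}$ is trivialized, and the $n$th roots in $\cM$ of the trivializing section define a rank one local system $\mathcal E_A$ of finite order. The sheaves in \eqref{ch} are eigensheaves of the logarithmic forms on the corresponding cyclic cover \cite[\S3]{EV}. Thus $\ch(A,\cdot)$ is obtained from the torus-equivariant motivic Chern class of that cover, by applying Grothendieck duality and taking weight spaces. That class factors through mixed Hodge modules \cite{BSY,FRW,MS}, which gives the following two properties.

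\begin{enumerate}
\item[(H1)] $\ch(A,\cdot)$ depends only on the class of $\pi_!\mathcal E_A$ in the Grothendieck group of mixed Hodge modules. In particular, it is independent of $\bar A$ and additive over invariant stratifications. Suppose that $p:A'\to A$ is equivariant, that $\mathcal E_{A'}=p^*\mathcal E_A\otimes\mathcal N$, and that the sheaves $R^kp_!\mathcal N$ are constant. Then $\ch(A',\cdot)$ is $\ch(A,\cdot)$ times the $\chi_y$-genus of the fibre with coefficients in $\mathcal N$.
\item[(H2)] For $\sigma=0$, the quantity $\vol(A):=\ch(A,1)=\la A,1\ra$ is the $\chi_y$-genus of $A$ with coefficients in its local system, normalized so that $\vol(\mathbb A^1)=t^{-1}$. It lies in $t^{-\dim A}\Z[t]$. If $\cM$ is trivial and $A$ is unirational, its lowest term is $t^{-\dim A}$.
\end{enumerate}

Let $\hat A\to A$ be the $\I$-torsor pulled back from $G(F)\to\Fl$. For $w$ in the extended affine Weyl group, put $A\star w=\hat A\times^{\I}(\I w\I/\I)$. This maps to $\Fl$ by multiplication, and it is an affine bundle $p:A\star w\to A$ of rank $\ell(w)$. A lift of $w$ identifies $\cL_\kappa$ with $p^*\cL_{w\kappa}$ on $A\star w$. So $p^*\cM$ makes $A\star w$ a $w^{-1}\sigma$-variety.

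\begin{lemma}\label{convolution}
For a simple affine root $a_i$ with gradient $\alpha_i$, and for $\kappa\in X^*_\Q$, put
\[
T_ix^\kappa=s_i(x^\kappa)\left(1+(1-t)\frac{e^{ka_i}-1}{1-e^{-a_i}}\right),\qquad k=\lfloor\la\kappa,\alpha_i^\vee\ra\rfloor.
\]
For a reduced expression $w=\omega s_{i_1}\cdots s_{i_l}$ with $\ell(\omega)=0$, put $T_w=\omega T_{i_1}\cdots T_{i_l}$. Then $T_w$ depends only on $w$, and $\ch(A\star w,f)=t^{-\ell(w)}\ch(A,T_wf)$.
\end{lemma}

\begin{proof}
For $w=s_i$, compactify $A\star s_i$ by the natural $\mathbb P^1$-bundle over $\bar A$. The boundary acquires one new component, a section $D'$. On this bundle $\cL_\kappa=p^*\cL_{s_i\kappa}(\la\kappa,\alpha_i^\vee\ra D')$ for $\kappa\in X^*$. Hence, for rational $\kappa$, the line bundle in \eqref{ch} is the pullback of the one on $\bar A$, twisted by $kD'$. Localization at the two fixed points of the fibre gives the factor
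\[
\frac{1-te^{a_i}}{1-e^{a_i}}+\frac{(1-t)e^{ka_i}}{1-e^{-a_i}}=1+(1-t)\frac{e^{ka_i}-1}{1-e^{-a_i}}.
\]
The general case follows by iteration. The same computation, done equivariantly for a cover of $T$, shows that $t^{-\ell(w)}T_wf$ is the character \eqref{ch} of the cell $\I w\I/\I$. So it does not depend on the reduced expression.
\end{proof}

For dominant $\nu\in X_*$ put $Y^\nu=T_{z^{-\nu}}$ and $\ell(\nu)=\ell(z^{-\nu})$. Lengths add, so $Y^\nu Y^{\nu'}=Y^{\nu+\nu'}$. For dominant $\sigma\in X^*_\Q$, let $\cV_\sigma$ be the span of the $x^\kappa$ with $\kappa\in\sigma+X^*$ in the convex hull of $W\sigma$.

\begin{lemma}\label{eigen}
The operator $Y^\nu$ acts triangularly on $\cV_\sigma$, with $x^\sigma$ as the leading monomial. Its diagonal entry at $x^\kappa$ is $t^jq^{-\la\kappa,\nu\ra}$ for some $j\ge0$, and $j=0$ when $\kappa=\sigma$. There is a unique $E_\sigma=x^\sigma+\cdots\in\cV_\sigma$ with $Y^\nu E_\sigma=q^{-\la\sigma,\nu\ra}E_\sigma$ for all dominant $\nu$. For regular $\nu$ it is the $q$-adic limit of $q^{N\la\sigma,\nu\ra}Y^{N\nu}x^\sigma$.
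\end{lemma}

\begin{proof}
Moving all reflections to the left gives $Y^\nu=z^{-\nu}G_1\cdots G_l$. There is one factor for each inversion $\beta=\alpha+m\delta$ of $z^{-\nu}$; here $\alpha>0$ and $0\le m<\la\alpha,\nu\ra$. The factor acts by
\begin{equation}\label{G}
x^\kappa\mapsto x^\kappa\left(1+(1-t)\frac{e^{-k\beta}-1}{1-e^{\beta}}\right),\qquad k=\lfloor\la\kappa,\alpha^\vee\ra\rfloor.
\end{equation}
Its diagonal entry is $1$ if $k\ge0$, and $t$ otherwise. The other exponents lie strictly between $\kappa$ and $s_\alpha\kappa$, except that $s_\alpha\kappa$ occurs when $\la\kappa,\alpha^\vee\ra$ is a positive integer. This is triangular if we order exponents first by length and then by height.

For regular $\nu$, the operator $q^{\la\sigma,\nu\ra}Y^\nu$ therefore has the simple eigenvalue $1$, and its other eigenvalues are divisible by a positive power of $q$. Since the $Y^\nu$ commute, the remaining statements follow.
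\end{proof}

For integral $\lambda$, the polynomial $E_\lambda$ is a nonsymmetric Macdonald polynomial. The quotient $\ch(G/B,f)/\vol(G/B)$ is the Hecke symmetrization of $f$, restricted to $T_H$. The symmetrization of $E_\lambda$ is a multiple of $P_\lambda$, and the multiple is the ratio of their principal specializations \cite[\S\S5.2, 5.3, 5.7]{M2}. We write $\xi=q^\lambda$ for the substitution $\xi^d=q^{\la\lambda,d\ra}$. Then
\begin{equation}\label{symm}
\frac{\la G/B,E_\lambda\ra}{\vol(G/B)}=c(q^\lambda)\,I_\lambda,\qquad
c(\xi)=\prod_{\alpha>0}\frac{(1-t^{h(\alpha)+1}\xi^{\alpha^\vee})(1-t^{h(\alpha)})}{(1-t^{h(\alpha)}\xi^{\alpha^\vee})(1-t^{h(\alpha)+1})}.
\end{equation}

\subsection{Main Results}

For dominant $\nu\in X_*$, let $O_\nu\subset\Fl$ be the $H(F)$-orbit of $y_\nu=g_0z^{-\nu}\I$.

\begin{lemma}\label{orbits}
The orbit $O_\nu$ depends only on the image of $\nu$ in $\Lambda^\vee$. The stabilizer of $y_\nu$ in $H(F)$ is connected and pro-solvable. For $\lambda\in\Lambda$, the leading coefficient in $z$ of $f_\lambda$ is an $H(F)$-invariant trivialization of $\cL_\lambda$ on $O_\nu$. The variety $\cU\star z^{-\nu}$ is a single $H(\cO)$-orbit, and it maps into $O_\nu$.
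\end{lemma}

\begin{proof}
The first statement holds because $g_0T_S\subset Hg_0$.

An element of $z^{-\nu}\I z^\nu$ factors as $n^-\tau n$, with $n^-\in N^-(z\cO)$, $\tau\in T(\cO)$ and $n\in N(F)$. We have
\[
f_\lambda(g_0n^-\tau n)=f_\lambda(g_0n^-)\lambda(\tau)\equiv\lambda(\tau(0))\pmod z.
\]
This proves the third statement. It also shows that $\tau(0)\in T_S$ if the element fixes the coset $H(F)g_0$. So the stabilizer is an extension of $T_S$ by a pro-unipotent group.

Finally, $\hat\cU=H(\cO)g_0B(\cO)$ by Hensel's lemma, and $B(\cO)$ fixes $z^{-\nu}\I$. This gives the last statement.
\end{proof}

Let $\sigma\in\Lambda_\Q$. The trivialization of $\cL_{n\sigma}$ makes every smooth invariant variety over $O_\nu$ a $\sigma$-variety, with $\cM$ the trivial bundle of character $q^{-\la\sigma,\nu\ra}$. We call this the \emph{standard} structure. It depends only on the class of $\sigma$ modulo $\Lambda$. We always give $\cU\subset O_0$ the standard structure. The induced structure on $\cU\star z^{-\nu}$ is also standard, since two invariant trivializations on one orbit are proportional. If $A$ is any $\sigma$-variety over $O_\nu$, dividing by the standard structure gives a $0$-variety, which we denote by $A^\flat$.

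The next theorem says that the pairing sees only the $H(F)$-orbit over which a variety lies.

\begin{theorem}\label{average}
Let $\sigma\in\Lambda_\Q$, and let $A$ be a $\sigma$-variety that maps into $O_\nu$. Then
\[
\la A,f\ra=\vol(A^\flat)\,\frac{\la\cU,Y^\nu f\ra}{\vol(\cU)}.
\]
\end{theorem}

\begin{proof}
Let $M$ be a $\sigma$-variety with an equivariant map to a Schubert cell $\I_Hw\I_H/\I_H$ of $H$. Let $\tilde M$ be the pullback to $M$ of the $\I_H$-torsor $\I_Hw\I_H$, so that there is a map $h:\tilde M\to H(F)$. Put $M'=\I_H\backslash\tilde M$. The right action of $\I_H$ and the map $h^{-1}\pi$ make $M'$ a $\sigma$-variety.

\textbf{Claim:} $\la M,f\ra=\la M',f\ra$.

If $\ell(w)=0$, the two characters differ by the action of $w$, which preserves both $\Delta_H^+$ and $\CT$. Next let $w=s_a$ be a simple reflection, with parahoric subgroup $\mathbf P$. Then $\mathbf P\times^{\I_H}M$ and $\mathbf P\times^{\I_H}M'$ are isomorphic $\sigma$-varieties. Localization on $\mathbf P/\I_H$ gives
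\[
\ch(\mathbf P\times^{\I_H}M,f)=t^{-1}(1+s_a)\left(\ch(M,f)\frac{1-te^{-a}}{1-e^{-a}}\right).
\]
Multiply this by the $s_a$-invariant series $\Delta_H^+(1-e^{-a})/(1-te^{-a})$ and take the constant term. The result is $2t^{-1}\CT[\ch(M,f)\Delta_H^+]$. The same holds for $M'$, which proves the claim in this case. In general, a reduced word for $w$ identifies the cell with a space of galleries. Viewing $M$ from each chamber of the gallery in turn gives a chain of $\sigma$-varieties from $M$ to $M'$. Consecutive members of the chain are related as in the cases just treated. This proves the claim.

Now let $y=y_\nu$, let $S_y$ be its stabilizer in $H(F)$, and let $A_0=\I_Hy$ with the standard structure. This orbit is stable under rotation, because $y$ is fixed. Put
\[
M=\{(a,h\I_H)\in A\times H(F)/\I_H:\ h^{-1}\pi(a)\in A_0\},
\]
with the structure pulled back from $A$. The elements $h$ that occur are bounded in $G(F)$, hence in $H(F)$. So $M$ is a finite union of smooth invariant pieces, each lying over one Schubert cell, and the claim applies to it by additivity.

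The projection $M\to A$ is a bundle with structure group $S_y$ and fibre $F_1=S_y/(S_y\cap\I_H)$. Since $S_y$ is connected, its direct images are constant. Since $S_y$ is pro-solvable, $\vol(F_1)\ne0$. By (H1), $\la M,f\ra=\vol(F_1)\la A,f\ra$.

The map $M'\to A_0$ is a homogeneous bundle. Its fibre over $y$ is
\[
F_2=\I_H\backslash\{(a,h)\in A\times H(F):\pi(a)=hy\}.
\]
The structure on $M'$ is the pullback of the standard one on $A_0$, twisted by the local system $\mathcal N$ of $A^\flat$. The whole connected group $S_y$ acts on the pair $(F_2,\mathcal N)$, so the direct images of $\mathcal N$ are again constant. Thus $\la M',f\ra=\vol(F_2,\mathcal N)\la A_0,f\ra$.

We conclude that $\la A,f\ra=b\,\la A_0,f\ra$, where $b=\vol(F_2,\mathcal N)/\vol(F_1)$. The same argument applied to $A^\flat$ and $f=1$ gives $b=\vol(A^\flat)/\vol(A_0)$. Finally, apply this formula also to $A=\cU\star z^{-\nu}$ and use Lemma \ref{convolution}.
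\end{proof}

We next define the zeta integral of a $\sigma$-variety $A$, for $\sigma\in\Lambda_\Q$. Let $g:\hat A\to G(F)$ be the tautological map. For $d\in\Lambda^\vee$, let $\hat A_d\subset\hat A$ be the set where $\val f_\lambda(g)=\la\lambda,d\ra$ for all $\lambda\in\Lambda$. The map $g$ is bounded, so the $d$ that occur lie in a translate of $\cC$. We have $A\star z^{-\nu}=\hat A/J_\nu$, where $J_\nu=\I\cap z^{-\nu}\I z^\nu$. We call $\nu$ \emph{large} if $\la\alpha,\nu\ra$ is large for all $\alpha>0$.

\begin{lemma}\label{pieces}
Fix $d$, and a lift of it to $X_*$. For large $\nu$, the set $\hat A_d$ is $J_\nu$-stable, and $A_{d,\nu}=\hat A_d/J_\nu$ maps into $O_{\nu-d}$. The codimension in $\hat A$ of the set where $\val f_\eta(g)>k$ tends to infinity with $k$.
\end{lemma}

\begin{proof}
The set $\hat A_d$ is stable under $B(\cO)$ and under some congruence subgroup. For large $\nu$ these generate a group containing $J_\nu$.

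On $\hat A_d$, the point $Hg$ is bounded in the affine variety $\{f_\eta\ne0\}=S\backslash B$. The map $B\to S\backslash B$ has a section, since $S$ is connected and solvable and the base is a product of a torus and an affine space. So $g=hg_0\tau n$, with $h\in H(F)$, $\tau\in T_S(F)z^dT(\cO)$, and $n$ in a bounded subset of $N(F)$. For large $\nu$ we have $z^\nu nz^{-\nu}\in\I$, and then $gz^{-\nu}\I\in O_{\nu-d}$.

For the last statement, write $\I=N^-(z\cO)B(\cO)$ and work in one fibre of $\hat A\to A$. We have $f_\eta(gn^-)=\la g^{-1}v_H,n^-v_\eta\ra$, where $v_H\in V_\eta^*$ is $H$-fixed and $v_\eta$ is a highest weight vector. This is a polynomial of bounded degree in the coordinates of $n^-$. The vectors $n^-v_\eta$ span $V_\eta$, so the polynomial has a coefficient whose valuation is bounded above, uniformly on $A$. For such polynomials the set where the valuation exceeds $k$ has codimension tending uniformly to infinity, as one sees by induction on the number of variables.
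\end{proof}

\begin{definition}
The \emph{zeta integral} of $A$ is
\[
Z_A(\xi)=\sum_{d}t^{\ell(\nu)}\vol(A_{d,\nu}^\flat)\,\xi^d,
\]
where in each term $\nu$ is taken large.
\end{definition}

Increasing $\nu$ replaces $A_{d,\nu}$ by an affine bundle over it, so the coefficients are well defined. They lie in $t^{-\dim A}\Z[t]$, and they tend to zero $t$-adically by Lemma \ref{pieces}. They do not involve $q$, and they are unchanged when $\sigma$ is translated by an element of $\Lambda$.

\begin{theorem}[Unfolding]\label{unfold}
Let $\sigma\in\Lambda_\Q$ be dominant, and put $C(\sigma)=\la\cU,E_\sigma\ra/\vol(\cU)$. Then for every $\sigma$-variety $A$,
\[
\la A,E_\sigma\ra=C(\sigma)\,Z_A(q^\sigma).
\]
If $\lambda\in X^*$ is dominant and $\lambda\notin\Lambda$, then $\la A,E_\lambda\ra=0$ for every $0$-variety $A$.
\end{theorem}

\begin{proof}
By Lemmas \ref{convolution} and \ref{eigen}, we have $\la A,E_\sigma\ra=q^{\la\sigma,\nu\ra}t^{\ell(\nu)}\la A\star z^{-\nu},E_\sigma\ra$. Fix $k$ and take $\nu$ large. Split $A\star z^{-\nu}$ into the finitely many $A_{d,\nu}$ with $\la\eta,d\ra\le k$, and a remainder. By Theorem \ref{average},
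\begin{equation}\label{piece}
\la A_{d,\nu},E_\sigma\ra=\vol(A_{d,\nu}^\flat)\,q^{\la\sigma,d-\nu\ra}\,C(\sigma).
\end{equation}
If the remainder has codimension $r$, then by \eqref{ch} it contributes $O(t^{r-\dim A})$. Letting $k\to\infty$ gives the first statement.

If $\lambda\notin\Lambda$, then $\lambda\notin\Lambda_\Q$. So there are dominant $\nu,\nu'$ with the same image in $\Lambda^\vee$ and with $\la\lambda,\nu\ra\ne\la\lambda,\nu'\ra$. Since $O_\nu=O_{\nu'}$, Theorem \ref{average} with $\sigma=0$ gives $\la\cU,Y^\nu E_\lambda\ra=\la\cU,Y^{\nu'}E_\lambda\ra$. Hence $\la\cU,E_\lambda\ra=0$, and every piece in the preceding argument contributes zero.
\end{proof}

\begin{theorem}[Vanishing]\label{vanishing}
Assume \eqref{hyp}, and let $\lambda\in X^*$ be dominant. Then $I_\lambda\ne0$ if and only if $V_\lambda$ has a nonzero $H$-fixed vector.
\end{theorem}

\begin{proof}
If $\lambda\in\Lambda^+$, then $I_\lambda$ equals $1$ at $t=q$, so it is nonzero. If $\lambda\notin\Lambda$, then $I_\lambda=0$ by Theorem \ref{unfold} and \eqref{symm}. It remains to show that $C(\lambda)=0$ when $\lambda\in\Lambda$ and $\la\lambda,v_D\ra<0$ for some $D$.

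Let $A$ be the open $H$-orbit in $D/B$, and let $d=kv_D$ with $k\ge1$. Then $\hat A_d$ consists of the arcs with contact of order $k$ along $D$. Hence $t^{\ell(\nu)}\vol(A_{d,\nu})=\vol(A)(1-t)t^{k-1}$, which is nonzero by (H2).

We bound the left side of \eqref{piece} by localizing \eqref{ch} with respect to rotation. Along a fixed component, the quotient of $\sum(-t)^p\Omega^p(\log D)$ by the Euler class of the normal bundle is regular at $q=0$. The fixed components map to the closure of $G(\cO)z^{-\nu}\I/\I$. There the rotation weights of $\cL_\kappa$ are at least $-\la\lambda,\nu\ra$, for every $\kappa$ in the convex hull of $W\lambda$. Moreover, $\Delta_H^+$ involves no negative powers of $q$.

So the left side of \eqref{piece} has $q$-order at least $-\la\lambda,\nu\ra-c_0$, where $c_0$ depends only on $E_\lambda$. Therefore $C(\lambda)$ has $q$-order at least $-k\la\lambda,v_D\ra-c_0$ for every $k$, and it must be zero.
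\end{proof}

\begin{remarks}
The proof shows that $\la A,E_\lambda\ra=0$ for every $0$-variety $A$ when $\lambda\notin\Lambda^+$. Taking $A=\{y\}\star w$, with $y$ a $B_H$-fixed point of $G/B$, gives nonsymmetric vanishing integrals against $\Delta_H^+$ for all the polynomials $T_wE_\lambda$.
\end{remarks}

\section{Evaluation of the integrals}

\subsection{Background and Notation}

We keep the notation of the previous part, and we assume \eqref{hyp}. Put
\[
Z(\xi)=\frac{Z_{G/B}(\xi)}{\vol(G/B)},\qquad \Psi(\xi)=\frac{Z(\xi)}{c(\xi)},
\]
with the coroots in $c(\xi)$ restricted to $\Lambda$. The coefficient of $\xi^d$ in $Z$ is the normalized volume of the set of $g\in G(\cO)$ on which the $f_\lambda$ have valuations $\la\lambda,d\ra$. So $Z$ is the Igusa zeta function of the $f_\lambda$. If the corresponding point counts over $\mathbb F_p$ are polynomials in $p$, then $Z$ is the usual non-archimedean integral with $t=1/p$, by a theorem of Katz \cite{Ka}. The series $\Psi$ has exponents in $\cC$ and coefficients in $\Z[[t]]$. Its constant term $\Psi(0)$ is a unit, and $\Psi(1)=1$. By Theorem \ref{unfold} and \eqref{symm},
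\begin{equation}\label{IPC}
I_\lambda=\Psi(q^\lambda)\,C(\lambda)\qquad(\lambda\in\Lambda^+).
\end{equation}

Fix an $H$-equivariant resolution $\bar\cU\to G/B$ that is an isomorphism over $\cU$ and has simple normal crossing boundary. The orders of the $f_\lambda$ along a boundary component define a nonzero vector of $\cC\cap\Lambda^\vee$. Let $\Sigma$ be the finite set consisting of these vectors and the nonzero restrictions of positive coroots.

Fix a regular dominant $\nu\in X_*$. For dominant $\sigma\in\Lambda_\Q$ and an ordinary Laurent polynomial $f$, put
\[
\Phi_\sigma(f)=\frac{\la\cU,x^\sigma f\ra}{\vol(\cU)},\qquad Y_\sigma=q^{\la\sigma,\nu\ra}x^{-\sigma}Y^\nu x^\sigma,\qquad e_\sigma=x^{-\sigma}E_\sigma=\lim_{N\to\infty}Y_\sigma^N1.
\]
Then $C(\sigma)=\Phi_\sigma(e_\sigma)$ and $C(0)=1$. By \eqref{ch} and \eqref{G}, all of these depend only on the integers $\lfloor\la\sigma,v\ra\rfloor$ with $v\in\Sigma$. So $C$ is a step function, and $C(\sigma+\epsilon\eta)=C(\sigma)$ for small $\epsilon>0$. For interior $\sigma$ we write $\sigma^-$ for $\sigma-\epsilon\eta$. The data attached to $\sigma^-$ do not depend on the choice of the interior vector $\eta$.

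\begin{definition}
The pair $(G,H)$ is \emph{saturated} if there is a finite set of primitive vectors $\theta\in\Lambda^\vee$ with the following property. Whenever $\sigma\in\Lambda_\Q$ is non-integral on all of them,
\begin{enumerate}
\item $\sigma$ is non-integral on every coroot whose restriction to $\Lambda$ is nonzero, and
\item the local system of the multivalued function $f_\sigma$ extends cleanly from $Hg_0B$ to $G$; that is, its $!$- and $*$-extensions agree.
\end{enumerate}
\end{definition}

For instance, the pair is saturated if all vectors of $\Sigma$ are primitive. Lemma \ref{test} gives another criterion.

\begin{lemma}\label{separate}
Fix a class in $\Lambda_\Q/\Lambda$, and let $d,d'$ range over $\cC\cap\Lambda^\vee$.
\begin{enumerate}
\item For each $d$, the class contains an interior $\sigma$ with $\la\sigma,d'\ra\ne\la\sigma,d\ra$ for all $d'\ne d$.
\item Let the $c_d$ be power series in $q^{1/n}$ over a field. If $\sum_dc_dq^{\la\sigma,d\ra}=0$ for all interior $\sigma$ in the class, then all the $c_d$ vanish.
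\end{enumerate}
\end{lemma}

\begin{proof}
Choose a real vector $\sigma_0$ that is positive on $\cC\setminus0$ and injective on $\Lambda^\vee$. Take $\sigma$ in the class at bounded distance from $M\sigma_0$, and let $M\to\infty$. For fixed $d$, the numbers $\la\sigma,d'-d\ra$ with $d'\neq d$ tend to $\pm\infty$ uniformly, with the sign of $\la\sigma_0,d'-d\ra$. This gives (1). For (2), apply it to the $d$ that minimizes $\la\sigma_0,d\ra$ among those with $c_d\ne0$.
\end{proof}

\subsection{Main Results}

Let $\mathcal R$ be the group of series in $\xi$ with constant term $1$, exponents in $\cC\cap\Lambda^\vee$, and coefficients in $\Q[[t]]$. For $\Omega\in\mathcal R$ and interior $\sigma$, the value $\Omega(q^\sigma)$ lies in $\Q[[t,q^{1/n}]]$. An identity between such a value and a rational function may therefore be read either $t$-adically or $q$-adically.

\begin{theorem}[Wall-crossing]\label{wall}
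For each $\sigma\in\Lambda_\Q$ there is $\Omega_\sigma\in\mathcal R$, depending only on the class of $\sigma$ modulo $\Lambda$, such that for interior $\sigma$,
\[
C(\sigma^-)=\Omega_\sigma(q^\sigma)\,C(\sigma)\ne0.
\]
\end{theorem}

\begin{proof}
Let $\sigma$ be interior. The space $x^{-\sigma}\cV_\sigma$ is stable under $Y_\sigma$. It is also stable under $Y_{\sigma^-}$, by Lemma \ref{eigen} and the smallness of $\epsilon$. On this space the powers of the two operators converge $q$-adically to rank one projectors $\Pi$ and $\Pi^-$, with images spanned by $e_\sigma$ and $e_{\sigma^-}$. By triangularity, $\Pi e_{\sigma^-}=e_\sigma$. Write $\Pi^-e_\sigma=ue_{\sigma^-}$. At $t=1$ both operators are diagonal and $u=1$, so $u\ne0$. We now have
\begin{equation}\label{limits}
uC(\sigma^-)=\lim_{N\to\infty}\Phi_{\sigma^-}\big(Y_{\sigma^-}^Ne_\sigma\big),\qquad
uC(\sigma)=\lim_{N\to\infty}\Phi_{\sigma}\big(Y_\sigma^NY_{\sigma^-}^Ne_\sigma\big).
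\end{equation}

\textbf{Claim:} Each term of either sequence equals $C(\sigma)S(q^\sigma)$, for a series $S\in\mathcal R$ that depends on the term and on the class of $\sigma$ only.

Let $\mu=N\nu$ for the first sequence and $\mu=2N\nu$ for the second. Compactify $\cU\star z^{-\mu}$ by the tower of $\mathbb P^1$-bundles over $\bar\cU$ given by repeating a reduced word for $z^{-\nu}$. Let $D_k$ be the boundary components. For $\lambda\in\Lambda^+$, the function $z^{\la\lambda,\mu\ra}f_\lambda(g)$ is regular in $z$ over the whole tower. Its value at $z=0$ is a section of $\cL_\lambda$. By the proofs of Lemmas \ref{convolution} and \ref{eigen}, the divisor of this section is $\sum_k\la\lambda,v_k\ra D_k$, with $v_k\in\Sigma\cup\{0\}$. Up to its character, $\bar\cM$ is thus the line bundle of the divisor $\sum_k\lfloor\la\sigma,v_k\ra\rfloor D_k$.

Replacing $\sigma$ by $\sigma^-$ in some of the factors twists $\bar\cM$ by $-\sum_{k\in K}D_k$. Here $K$ is a set of indices with $v_k\ne0$ and $\la\sigma,v_k\ra\in\Z$, and it depends only on the class of $\sigma$. For $J\subset K$, let $D_J^\circ$ be the open stratum of $\bigcap_{k\in J}D_k$; for $J=\emptyset$ it is $\cU\star z^{-\mu}$. The restriction of $\bar\cM$ makes $D_J^\circ$ a $\sigma$-variety, which again depends only on the class of $\sigma$.

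Expand the twist as $\prod_{k\in K}(1-[\cO_{D_k}])$. Restricting the logarithmic cotangent bundle to $D_k$ splits off a trivial line, which gives a factor $1-t$. So the term in question equals
\[
\frac{q^{\la\sigma,\mu\ra}t^{\ell(\mu)}}{\vol(\cU)}\sum_{J\subset K}(1-t^{-1})^{|J|}\la D_J^\circ,E_\sigma\ra.
\]
By Theorem \ref{unfold}, this is $C(\sigma)S(q^\sigma)$ with
\[
S(\xi)=\frac{\xi^{\mu}\,t^{\ell(\mu)}}{\vol(\cU)}\sum_{J\subset K}(1-t^{-1})^{|J|}Z_{D_J^\circ}(\xi).
\]
The coefficients of $S$ lie in $\Q[[t]]$, because $D_J^\circ$ has codimension $|J|$. Its exponents lie in $\cC$, by the regularity noted above. The term $J=\emptyset$ equals $1$. For $J\ne\emptyset$ the section given by $f_\eta$ vanishes on $D_J^\circ$, so these terms have no constant coefficient. This proves the claim.

The claim and the first equation of \eqref{limits} show that $C(\sigma^-)\ne0$ implies $C(\sigma)\ne0$. Moving out from $0$ along a ray, we find that $C(\sigma)\ne0$ for all interior $\sigma$.

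Hence, for each of the two sequences, the values $S(q^\sigma)$ converge $q$-adically for every interior $\sigma$ in the class. By Lemma \ref{separate}(1), each coefficient of $S$ is eventually constant in $N$. Let $S_1,S_2\in\mathcal R$ be the two limits. Then $uC(\sigma^-)=S_1(q^\sigma)C(\sigma)$ and $u=S_2(q^\sigma)$, so we may take $\Omega_\sigma=S_1/S_2$.
\end{proof}

\begin{theorem}[Evaluation]\label{evaluation}
Assume \eqref{hyp}. There is a finite set $\Theta\subset\cC$ of primitive vectors of $\Lambda^\vee$, and there are series $\Psi_\theta(y)\in1+y\,\Q[[t]][[y]]$, such that
\[
\Psi(\xi)=\Psi(0)\prod_{\theta\in\Theta}\Psi_\theta(\xi^\theta).
\]
Moreover, the following hold for all $\lambda\in\Lambda^+$.
\begin{enumerate}
\item There are series $\Omega_{\theta,r}(y)\in1+y\,\Q[[t]][[y]]$, indexed by $\theta\in\Theta$ and $r\in\Q/\Z$, independent of $\lambda$, and almost all equal to $1$, such that
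\[
I_\lambda=\Psi(q^\lambda)\prod_{\theta\in\Theta}\ \prod_{0<r\le\la\lambda,\theta\ra}\Omega_{\theta,r}(q^r)^{-1}.
\]
\item At the Hall--Littlewood level, $I_\lambda|_{q=0}=\Psi(q^\lambda)|_{q=0}$.
\item If $(G,H)$ is saturated, then
\begin{equation}\label{main}
I_\lambda=\Psi(q^\lambda)\prod_{\theta\in\Theta}\prod_{j=1}^{\la\lambda,\theta\ra}\frac{\Psi_\theta(q^j/t)}{\Psi_\theta(q^j)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\log\Omega_\sigma=\sum_{d\ne0}\omega_{\sigma,d}\,\xi^d$. If $C(\sigma^-)=C(\sigma)$ throughout a class, then $\Omega_\sigma=1$ by Lemma \ref{separate}(2). In particular, $\Omega_\sigma=1$ unless $\sigma$ is integral on some $v\in\Sigma$.

For interior $\lambda,\eta\in\Lambda$, Theorem \ref{wall} gives
\[
\log\frac{C(\lambda)}{C(\lambda+\eta)}=\sum_dR_{\eta,d}\,q^{\la\lambda,d\ra},\qquad R_{\eta,d}=\sum_{0<s\le1}\omega_{s\eta,d}\,q^{s\la\eta,d\ra},
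\]
where the sum over $s$ is finite. Take a second interior $\eta'\in\Lambda$, and go from $\lambda$ to $\lambda+\eta+\eta'$ in the two possible orders. By Lemma \ref{separate}(2), we get $R_{\eta,d}(1-q^{\la\eta',d\ra})=R_{\eta',d}(1-q^{\la\eta,d\ra})$. Therefore
\[
\frac{R_{\eta,d}}{1-q^{\la\eta,d\ra}}=\sum_{s>0}\omega_{s\eta,d}\,q^{s\la\eta,d\ra}
\]
does not depend on $\eta$. Every interior $\sigma$ has the form $s\eta$, and the $\omega_{\sigma,d}$ do not involve $q$. It follows that, for interior $\sigma$, \emph{the coefficient $\omega_{\sigma,d}$ depends only on $d$ and $\la\sigma,d\ra$}.

Suppose $\omega_{\sigma,d}\ne0$. Then every interior rational point of the hyperplane $\la\cdot,d\ra=\la\sigma,d\ra$ is integral on some $v\in\Sigma$. So this hyperplane is one of the hyperplanes $\la\cdot,v\ra\in\Z$. In particular $d$ is a multiple of some $\theta\in\Theta$, where $\Theta$ is the set of primitive vectors on the rays spanned by $\Sigma$. By periodicity under $\Lambda$, the coefficient then depends only on $d$ and on $\la\sigma,\theta\ra$ modulo $\Z$. We have shown that
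\[
\Omega_\sigma(\xi)=\prod_{\theta\in\Theta}\Omega_{\theta,\la\sigma,\theta\ra}(\xi^\theta),
\]
with series $\Omega_{\theta,r}$ as in (1). Following the segment from $0$ to $\lambda+\epsilon\eta$, we obtain
\[
C(\lambda)=\prod_{\theta\in\Theta}\ \prod_{0<r\le\la\lambda,\theta\ra}\Omega_{\theta,r}(q^r)^{-1}.
\]
With \eqref{IPC}, this proves (1), and (2) follows by setting $q=0$.

The identity in (1) holds in $\Q[[t,q^{1/n}]]$, so we may set $q=t$ in it. Then $I_\lambda=1$, and the identity says that
\[
\Psi(\xi)\prod_{\theta\in\Theta}\prod_{r>0}\Omega_{\theta,r}(t^r\xi^\theta)
\]
takes the same value at all points $\xi=t^\lambda$ with $\lambda\in\Lambda$ interior. By Lemma \ref{separate}(2), this series is constant. This proves the factorization of $\Psi$, with
\begin{equation}\label{schur}
\Psi_\theta(y)=\prod_{r>0}\Omega_{\theta,r}(t^ry)^{-1}.
\end{equation}

Finally, suppose the pair is saturated, and let $\sigma$ be non-integral on the primitive vectors in the definition. The first condition gives $Y_{\sigma^-}=Y_\sigma$. As in the proof of Theorem \ref{wall}, the difference $\Phi_{\sigma^-}-\Phi_\sigma$ is given by the combination $\sum_{J\ne\emptyset}(1-t^{-1})^{|J|}[D_J^\circ]$ of boundary strata of $\bar\cU$. The factor $(1-t^{-1})^{|J|}$ is the $\chi_y$-genus of $H^*((\C^*)^J)$. So this combination represents the difference between the $*$- and $!$-extensions of the local system. By the second condition and (H1), it contributes zero. Hence $\Omega_\sigma=1$.

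The hyperplane argument above now shows that $\Omega_{\theta,r}=1$ for $r\notin\Z$. Then \eqref{schur} gives $\Omega_{\theta,0}(y)=\Psi_\theta(y)/\Psi_\theta(y/t)$, which proves (3).
\end{proof}

\begin{corollary}\label{binomial}
Suppose that $(G,H)$ is saturated, and that $\Psi$ is a constant times $\prod_j(1-t^{a_j}\xi^{\theta_j})^{-e_j}$ with the $\theta_j$ primitive. Then \eqref{rule} holds for all $\lambda\in\Lambda^+$.
\end{corollary}

\begin{proof}
The constant is determined by $\Psi(1)=1$. With $m=\la\lambda,\theta\ra$, a factor $(1-t^a)/(1-t^a\xi^\theta)$ contributes to \eqref{main} the amount
\[
\frac{1-t^a}{1-t^aq^m}\prod_{j=1}^m\frac{1-t^aq^j}{1-t^{a-1}q^j}=\frac{(t^a;q)_m}{(qt^{a-1};q)_m}.\qedhere
\]
\end{proof}

\begin{remarks}
For $T\subset PGL_2$ the coroot is not primitive, and \eqref{main} fails. However, $\Psi$ is a constant times $(1-ty^2)/(1-ty)^2$, and the explicit formula for $P_\lambda$ shows that \eqref{rule} still holds if the non-primitive exponent is allowed. We expect this to be true for all pairs satisfying \eqref{hyp}, but we have not proved it.
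\end{remarks}

\subsection{Application}

In this section we combine Corollary \ref{binomial} with known $p$-adic computations.

\begin{lemma}\label{test}
Suppose that the nonzero restrictions of coroots to $\Lambda$ are primitive. Suppose also that, for each $gB\notin\cU$, the group $B\cap g^{-1}Hg$ has a cocharacter whose image in $\Lambda^\vee$ is primitive. Then $(G,H)$ is saturated.
\end{lemma}

\begin{proof}
There are finitely many $H$-orbits on $G/B$, so finitely many cocharacters $\gamma$ suffice. Let $\sigma$ be non-integral on all of them. The cohomology sheaves of the $*$-extension are equivariant for left translation by $H$. Along right translation by $\gamma$ they have monodromy $e^{2\pi i\la\sigma,\gamma\ra}\ne1$. The loop $g\gamma(\C^*)$ is an orbit for both actions, so the stalk at $g$ is zero.
\end{proof}

We first recover two known formulas. Let $H$ be simply connected and diagonal in $G=H\times H$. A Bott--Samelson resolution shows that $\Sigma$ may be taken to consist of coroots, so the pair is saturated. The Gindikin--Karpelevich formula shows that $\Psi$ is a constant times $\prod_{\alpha>0}(1-t^{h(\alpha)}\xi^{\alpha^\vee})/(1-t^{h(\alpha)+1}\xi^{\alpha^\vee})$, the product being over the positive roots of $H$. In this case \eqref{rule} is Macdonald's norm formula.

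For $Sp_{2n}\subset GL_{2n}$ the orbits are indexed by perfect matchings. Lemma \ref{test} applies with $\gamma=e_i-e_j$, for any matched pair $\{i,j\}$ that does not occur in the matching of the open orbit. By \cite{HS}, $\Psi$ is a constant times $\prod_{i<j}(1-t^{2(j-i)}\xi_i/\xi_j)/(1-t^{2(j-i+1)}\xi_i/\xi_j)$. In this case \eqref{rule} is the symplectic integral of \cite{RV}.

We turn to a class of subgroups that are in general not symmetric. Call $(G,H)$ \emph{strongly tempered} if $S$ is trivial and, for each minimal parabolic $P_\alpha$, the quotient of $H\backslash Hg_0P_\alpha$ by the radical of $P_\alpha$ is $\Gm\backslash PGL_2$. The Gan--Gross--Prasad pairs are of this kind. For such pairs, Sakellaridis \cite{S2} and Sakellaridis--Wang \cite{SW} show that $Z(\xi)$ is a constant times
\begin{equation}\label{SW}
\prod_{\alpha>0}\big(1-t^{h(\alpha)+1}\xi^{\alpha^\vee}\big)\Big/\prod_{\theta\in\Theta^+}\big(1-t^{\la\rho,\theta\ra+1/2}\xi^\theta\big).
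\end{equation}
Here $\Theta^+\subset\cC$ is a multiset of $W$-translates of the $v_D$, and $\Theta^+\sqcup-\Theta^+$ is the multiset of weights of a representation of the dual group. This is the representation whose central $L$-value appears in the Ichino--Ikeda formula for the pair.

\begin{corollary}\label{tempered}
Let $(G,H)$ be strongly tempered, and suppose that the coroots of $G$ are primitive. Then $I_\lambda=0$ for $\lambda\notin\Lambda^+$, and for $\lambda\in\Lambda^+$,
\[
I_\lambda=\prod_{\theta\in\Theta^+}\frac{(t^{\la\rho,\theta\ra+1/2};q)_{\la\lambda,\theta\ra}}{(qt^{\la\rho,\theta\ra-1/2};q)_{\la\lambda,\theta\ra}}\ \prod_{\alpha>0}\frac{(qt^{h(\alpha)-1};q)_{\la\lambda,\alpha^\vee\ra}}{(t^{h(\alpha)};q)_{\la\lambda,\alpha^\vee\ra}}.
\]
\end{corollary}

\begin{proof}
Here $\Lambda=X^*$. Knop's action of $W$ is transitive on the orbits of maximal rank \cite{Kn}, and by hypothesis every simple reflection fixes the open orbit. So the stabilizer of any other orbit contains a nontrivial torus, and hence a primitive cocharacter. By Lemma \ref{test}, the pair is saturated. Each $v_D$ takes the value $1$ on a simple root, so the elements of $\Theta^+$ are primitive. Now divide \eqref{SW} by $c(\xi)$, and apply Corollary \ref{binomial} and Theorem \ref{vanishing}.
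\end{proof}

For example, embed $Sp_4\times Sp_2$ in $Sp_6\times Sp_4$ with $Sp_4$ diagonal, and divide both groups by $\pm1$. The dual representation is the tensor product of the two spin representations \cite{WZ}. So $\Theta^+$ consists of the sixteen vectors $\frac12(\pm1,\pm1,\pm1;\pm1,\pm1)$ that pair positively with $\rho=(3,2,1;2,1)$. Corollary \ref{tempered} then gives a product formula for the integral of
\[
P^{C_3}_\lambda(z_1,z_2,z_3;q,t)\,P^{C_2}_\mu(z_1,z_2;q,t)
\]
against $\Delta_{Sp_4}(z_1,z_2)\Delta_{Sp_2}(z_3)$, for all $\lambda$ and $\mu$ with $|\lambda|+|\mu|$ even.

\begin{thebibliography}{BZSV}

\bibitem[AMSS]{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

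\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[BFS]{BFS} A. Braverman, M. Finkelberg and J. Shiraishi, \emph{Macdonald polynomials, Laumon spaces and perverse coherent sheaves}, arXiv:1206.3131.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[FRW]{FRW} L. Feh\'er, R. Rim\'anyi and A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, arXiv:1802.01503.

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski and C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008).

\bibitem[HS]{HS} Y. Hironaka and F. Sato, \emph{Spherical functions and local densities of alternating forms}, Amer. J. Math. 110 (1988).

\bibitem[Ka]{Ka} N. Katz, appendix to T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

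\bibitem[Kn]{Kn} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995).

\bibitem[KW]{KW} J. Koncki and A. Weber, \emph{Hecke algebra action on twisted motivic Chern classes and K-theoretic stable envelopes}, arXiv preprint, 2023.

\bibitem[M1]{M1} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000).

\bibitem[M2]{M2} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[MS]{MS} L. Maxim and J. Sch\"urmann, \emph{Weighted Ehrhart theory via equivariant toric geometry}, arXiv:2405.02900.

\bibitem[OS]{OS} A. Okounkov and A. Smirnov, \emph{Quantum difference equation for Nakajima varieties}, Invent. Math. 229 (2022).

\bibitem[RV]{RV} E. Rains and M. Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform. Groups 12 (2007).

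\bibitem[S1]{S1} Y. Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compos. Math. 144 (2008).

\bibitem[S2]{S2} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013).

\bibitem[SW]{SW} Y. Sakellaridis and J. Wang, \emph{Intersection complexes and unramified $L$-factors}, J. Amer. Math. Soc. 35 (2022).

\bibitem[V1]{V1} V. Venkateswaran, \emph{Symmetric and nonsymmetric Hall--Littlewood polynomials of type BC}, arXiv preprint, 2012.

\bibitem[V2]{V2} V. Venkateswaran, \emph{Vanishing integrals for Hall--Littlewood polynomials}, Transform. Groups 17 (2012).

\bibitem[V3]{V3} V. Venkateswaran, \emph{A $p$-adic interpretation of some integral identities for Hall--Littlewood polynomials}, J. Combin. Theory Ser. A 141 (2016).

\bibitem[WZ]{WZ} C. Wan and L. Zhang, \emph{Periods of automorphic forms associated to strongly tempered spherical varieties}, arXiv preprint, 2021.

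\end{thebibliography}

\end{document}
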